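\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb F}
\newcommand{\pp}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}

\begin{document}

\title[Bicanonical maps and Du Val double planes]
{A short proof of Borrelli's theorem on non-birational bicanonical maps
and Du Val double planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borrelli proved that a minimal surface of general type without pencils of
genus 2 is birational to a Du Val double plane exactly when its bicanonical
map is composed with an involution with ruled quotient. We give a new proof,
independent of Xiao's analysis of branch curves on ruled surfaces. The
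vanishing theorem and the index theorem show that a certain adjoint divisor on
the quotient cannot be nef and big, and the Du Val models are read off from one
extremal ray. The irregularity and the hyperelliptic pencil of genus 3 are
obtained from the same model.
\end{abstract}

\maketitle

Let $S$ be a smooth minimal complex surface of general type, with bicanonical
map $\varphi_{2K}$. One says that $S$ presents the \emph{standard case} if it
carries a pencil, rational or not and possibly with base points, of curves of
geometric genus 2. Such a pencil prevents $\varphi_{2K}$ from being birational,
and by Reider \cite{R} it is the only obstruction when $K_S^2\ge10$.

The classical non standard examples are due to Du Val \cite{DV}. A
\emph{Du Val double plane} is a double cover of a surface $X$, branched along a
reduced curve $G$, of one of the following types.
\begin{itemize}
\item[$\mathcal B$)] $X=\ff_2$, with negative section $C_0$ and fibre $\Gamma$,
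and $G=C_0+G'$, where $G'\in|7C_0+14\Gamma|$ has no essential singularity.
\item[$\mathcal D$)] $X=\pp^2$ and $G$ is a smooth octic.
\item[$\mathcal D_n$)] $X=\pp^2$, $0\le n\le6$, and $G$ has degree $10+2n$ and
contains $n$ distinct lines $L_1,\dots,L_n$ through a point $\gamma$. Its
essential singularities are a $(2n+2)$-tuple point at $\gamma$ (if $n>0$), one
$[5,5]$-point on each $L_i$, and any number of $4$-tuple points and
$[3,3]$-points.
\end{itemize}
Singularities are read on the canonical resolution, as explained in
\S\ref{covers}. In particular a $4$-tuple point is allowed to degenerate to a
$5$-tuple point, which has the same effect on the invariants.
Remark \ref{example} shows that the classification would be false without this
convention.

Du Val's results on regular surfaces with $p_g\ge3$ were established in modern
form in \cite{CFM} and \cite{CM}. Xiao \cite{X2} listed the possible branch
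curves when $\varphi_{2K}$ has degree 2 onto a ruled surface. Building on that
list, Borrelli \cite{B1} obtained the theorem which we prove here.

\begin{theorem}[Borrelli]\label{main}
For a smooth minimal surface of general type $S$ not presenting the standard
case, the following are equivalent:
\begin{itemize}
\item[$a)$] $\varphi_{2K}$ is composed with a rational map of degree $2$ onto a
rational or ruled surface;
\item[$b)$] $\varphi_{2K}$ is composed with a rational map of degree $2$ onto a
rational surface;
\item[$c)$] $S$ is birational to a Du Val double plane.
\end{itemize}
When they hold, one also has:
\begin{itemize}
\item[$d)$] either $q(S)=0$ or $p_g(S)=q(S)=1$;
\item[$e)$] either $K_S$ is ample and $(p_g(S),K_S^2)$ is $(6,8)$ or $(3,2)$, or
$S$ has a rational pencil whose general member is a smooth hyperelliptic curve
of genus $3$, on which the involution given by $(b)$ acts as the hyperelliptic
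involution.
\end{itemize}
\end{theorem}

The proof in the preprint \cite{B1} depends on Propositions 6 and 7 of
\cite{X2}. It extends Xiao's argument to the weaker hypothesis $(a)$ and then
eliminates two of his four cases by constructing a new ruling. For the converse
and for $(d),(e)$ it determines the minimal model of each Du Val double plane
and examines the position of the singular points with respect to lines and
conics.

We need none of these steps. On the quotient of $S$ by the involution let $K$
be the canonical class, $2\Delta$ the class of the branch curve and $H$ the
class which pulls back to $K_S$. Hypothesis $(a)$ gives $\chi(2K+\Delta)=0$ and
$K.H\le0$. If $K+H$ were nef and big, the vanishing theorem for $3K+\Delta$
would give $K.(K+H)\ge0$, against the index theorem (Proposition \ref{key}).
This observation takes the place of Xiao's list.

The other ingredients are known. Proposition \ref{chi} is due to Mendes Lopes
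and Pardini \cite{MP} and to Borrelli \cite{B1}; we include a proof. The idea
of studying the adjoints of $2H$, after contracting the $(-1)$-curves on which
they are negative, is taken from the work of Calabri, Ciliberto and Mendes
Lopes on numerical Godeaux surfaces \cite{CCM}. The rulings of Theorem
\ref{list} are the standard examples of \cite{DMP}, and the discriminant
argument used there is the usual one for surfaces of Picard number one. The
inequality $D^2\le0$ in the proof of $(d)$ comes from de Franchis' classical
remark on irregular double planes, and appears in \cite[\S2.3]{Ri}.

Section 1 contains the notation and the general theorems that we quote. In \S2
we find a simple model of the quotient and prove $(a)\Rightarrow(b)$, and in
\S3 we deduce $(a)\Rightarrow(c)$. In \S4 we prove $(c)\Rightarrow(b)$, $(d)$
and $(e)$; the implication $(b)\Rightarrow(a)$ is trivial. Section 5, which the
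proof does not use, discusses $5$-tuple points.

\section{Notation and set up}

Surfaces are complex and projective, and \emph{ruled} means birationally ruled.
A \emph{ruling} is a morphism onto a curve with general fibre $\pp^1$. We write
$\equiv$ for linear and $\sim$ for numerical equivalence. On a smooth surface
with canonical class $K$, Riemann--Roch gives
\begin{equation}\label{rr}
\chi(K+M)=\chi(M)+K.M
\end{equation}
for every divisor $M$. Besides the basic theory of surfaces and double covers
\cite{BPV}, we use the following results.
\begin{itemize}
\item[-] \emph{Kawamata--Viehweg vanishing} \cite[Theorem 2.64]{KM}. On a
smooth surface let $M\sim P+\frac12C$ be a divisor, where $P$ is a nef and big
$\mathbb Q$-divisor and $C$ is a smooth curve or zero. Then $h^i(K+M)=0$ for
$i>0$.
\item[-] \emph{Artin's criterion} \cite{A}. Disjoint $(-2)$-curves can be
contracted to nodes of a projective surface.
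\item[-] \emph{The cone theorem} \cite[Theorem 3.7]{KM}. On a surface with at
most nodes, the closed cone of curves is generated by its part where $K\ge0$
and by extremal rays spanned by irreducible curves $Z$ with $0<-K.Z\le4$. Each
such ray has a contraction, which lowers the Picard number by one.
\item[-] \emph{Beauville's inequality} \cite{Be}. If $S$ is fibred in curves of
genus $g\ge2$ over a curve of genus $b$, then $\chi(\calO_S)\ge(g-1)(b-1)$.
\end{itemize}

\subsection{Canonical resolution}\label{covers}
Let $B\equiv2\Delta$ be a reduced curve on a smooth surface $W$. Let
$\pi:W\to W'$ contract a $(-1)$-curve $E$, and denote direct images by primes.
We call $m=\Delta.E$ the \emph{weight} of the centre $\pi(E)$. Then
$B=\pi^*B'-2mE$, so $B'$ has multiplicity $2m$ at the centre if
$E\not\subset B$ and $2m+1$ if $E\subset B$. Moreover
\begin{equation}\label{blow}
jK+\Delta\equiv\pi^*(jK'+\Delta')+(j-m)E .
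\end{equation}
Conversely, this rule recovers $B$ from $B'$. Applying it at singular points
until the branch curve is smooth gives the \emph{canonical resolution}. Thus
every $\pi$ with $m\ge1$ is a step of a canonical resolution. We often keep the
letters $K,B,\Delta$ on all the surfaces involved.

An \emph{$[r,r]$-point} is an $r$-tuple point $p$ with an $r$-tuple point $p'$
of the strict transform infinitely near to it. For odd $r\ge3$ it gives two
successive centres, of weights $\frac{r-1}2$ and $\frac{r+1}2$. A singular
point is \emph{non essential} if it is a double point, or a triple point which
is not a $[3,3]$-point. Equivalently, all the centres needed to resolve it have
weight 1.

The list of singularities in type $\mathcal D_n$ refers to all the centres,
proper or infinitely near. As in \cite[\S4]{B1}, the $[5,5]$-point $(p_i,p_i')$
on $L_i$ may be infinitely near to $\gamma$, and for $n=1$ the point $\gamma$
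may be infinitely near to $p_1'$. The points $\gamma,p_i,p_i'$ use up the
intersection number $L_i.(G-L_i)=2n+9$. So they are the only centres on $L_i$,
and they can be blown up first. The \emph{$4$-tuple points} of the list are the
centres of weight 2 other than $\gamma$, the $p_i$ and those of the
$[3,3]$-points. Their multiplicity is 4 or 5; the two are also counted together
in \cite[\S2]{B2}.

\begin{lemma}\label{rrpoint}
Let $Z$ be a $(-2)$-curve which is a connected component of $B$, and $E$ a
$(-1)$-curve with $E.Z=1$ and $B.E=r+1\ge4$. Contracting $E$ and then $Z$
produces an $[r,r]$-point of the branch curve.
\end{lemma}
\begin{proof}
Since $E$ meets $Z$, it is not contained in $B$. After contracting $E$, the
curve $B-Z$ has an $r$-tuple point on the $(-1)$-curve $Z$, and $(B-Z).Z=r$.
\end{proof}

Suppose now that $C=C_1+\dots+C_k$ is a sum of distinct $(-2)$-curves, each a
connected component of $B$. We put
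\[
D=B-C,\qquad H=K+\tfrac12D,\qquad N=K+H .
\]
The classes $K,D,H,N$ are orthogonal to every $C_i$, and
\begin{equation}\label{round}
K+\Delta\sim H+\tfrac12C,\qquad 2K+\Delta\sim N+\tfrac12C .
\end{equation}

\subsection{The quotient by an involution}\label{quot}
A rational map of degree 2 from $S$ defines an involution $\sigma$, which is
biregular since $S$ is minimal of general type. Let $\varepsilon:\hat S\to S$
be the blow up of its isolated fixed points and $\rho:\hat S\to\hat W$ the
quotient map. The surface $\hat W$ and the branch curve $B\equiv2\Delta$ are
smooth. The exceptional curves of $\varepsilon$ map to $(-2)$-curves of $B$,
and we take $C$ to be their sum. From $K_{\hat S}\equiv\rho^*(K+\Delta)$ we get
$\rho^*H\sim\varepsilon^*K_S$. So $H$ is nef and $H^2=\frac12K_S^2>0$. The
decomposition into invariant and anti-invariant forms is
\begin{equation}\label{split}
H^0(2K_S)=H^0(2K+B)\oplus H^0(2K+\Delta),
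\end{equation}
and it holds equally for any double cover of smooth surfaces which is
birational to $S$. The map $\varphi_{2K}$ is composed with the involution if
and only if one of the two summands is zero.

\begin{proposition}\label{chi}
If $\varphi_{2K}$ is composed with $\sigma$, then on $\hat W$ we have
\[
\chi(2K+\Delta)=0,\qquad K.H=\chi(\calO_{\hat W})-\chi(\calO_S).
\]
\end{proposition}
\begin{proof}
We have $\chi(\calO_S)=\chi(\calO_{\hat W})+\chi(K+\Delta)$. By \eqref{round},
vanishing and \eqref{rr},
\[
h^0(2K+\Delta)=\chi(2K+\Delta)=\chi(\calO_S)-\chi(\calO_{\hat W})+K.H .
\]
Suppose that this number is not zero. Then no non zero bicanonical form is
invariant. The square of an eigenvector in $H^0(K_S)$ is invariant, so
$p_g(S)=0$. Hence $q(S)=0$ and $\chi(\calO_S)=\chi(\calO_{\hat W})=1$. This
gives the contradiction
\[
K_S^2+1=h^0(2K+\Delta)=K.H=H^2-\tfrac12H.D\le\tfrac12K_S^2 .\qedhere
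\]
\end{proof}

\section{Proof of Theorem \ref{main}: part I}

In this section and the next, $S$ satisfies $(a)$ and does not present the
standard case. Thus $\hat W$ is ruled. If $F$ is the general fibre of a ruling
on any smooth surface birational to $\hat W$, then the branch curve on that
surface satisfies
\begin{equation}\label{eight}
B.F\ge8 .
\end{equation}
Otherwise the preimages of the fibres would give a pencil of curves of genus at
most 2 on $S$.

Call a triple $(W,B,C)$ as in \S\ref{covers} \emph{admissible} if $H$ is nef
and big and $\chi(2K+\Delta)=0$. By Proposition \ref{chi}, $(\hat W,B,C)$ is
admissible. Call a $(-1)$-curve $E$ on an admissible triple \emph{removable} if
$C.E\le1$ and $N.E\le0$. Then $0\le H.E\le1$, and
$\Delta.E=H.E+1+\frac12C.E$ is an integer. So $E$ is of one of three types,
given by the left half of the following table.
\[
\begin{array}{c|ccc|cc}
\text{type}&C.E&H.E&B.E&\pi^*H'-H&K-\pi^*K'\\ \hline
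\mathrm{I}&0&0&2&0&E\\
\mathrm{II}&0&1&4&E&E\\
\mathrm{III}&1&\frac12&4&E+\frac12C_i&2E+C_i
\end{array}
\]
Here $\pi:W\to W'$ is the contraction of $E$, followed in type III by that of
the curve $C_i$ which meets $E$, and $(W',B',C')$ is the image triple. The
right half of the table holds because $\pi^*H'$ and $\pi^*K'$ are orthogonal to
the contracted curves. Type I produces a centre of weight 1 and type II a
$4$-tuple point. Type III produces a $[3,3]$-point, by Lemma \ref{rrpoint}.

\begin{lemma}\label{step}
The triple $(W',B',C')$ is admissible. If $W$ has no curve of type {\rm I},
neither has $W'$.
\end{lemma}
\begin{proof}
The remaining $C_j$ are disjoint from the contracted curves, and $H'=\pi_*H$ is
nef and big. All the centres have weight 1 or 2. So by \eqref{blow} the number
$(2K+\Delta).(K+\Delta)$ is unchanged, and hence so is $\chi(2K+\Delta)$.

Let $\pi$ be of type II or III and let $E'\subset W'$ be of type I, with strict
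transform $\tilde E$. Then $(\pi^*H'-H).\tilde E=-H.\tilde E\le0$. By the table
$\tilde E$ misses the contracted curves, so it is of type I on $W$.
\end{proof}

Starting from $\hat W$, we contract curves of type I as long as possible, and
call the result $W_1$. Then we contract curves of types II and III until no
removable curve is left. We obtain morphisms
\[
\hat W\longrightarrow W_1\longrightarrow Y .
\]
Their composition is the canonical resolution of the branch curve on $Y$. The
essential singularities of this curve are $\delta_1$ $[3,3]$-points and
$\delta_2$ $4$-tuple points, where $\delta_1$ and $\delta_2$ count the steps of
types III and II. By the table, a step of type I preserves $K.H$ and the other
steps lower it by one. Since $\chi(\calO_Y)\le1\le\chi(\calO_S)$, Proposition
\ref{chi} shows that on $Y$
\begin{equation}\label{KH}
K.H=\chi(\calO_Y)-\chi(\calO_S)-\delta_1-\delta_2\le0 .
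\end{equation}
By Riemann--Roch and \eqref{round}, the equality $\chi(2K+\Delta)=0$ on $Y$
reads
\begin{equation}\label{HN}
H.N=\tfrac12k-2\chi(\calO_Y),
\end{equation}
where $k$ is the number of components of $C$ on $Y$.

\begin{proposition}\label{key}
On $Y$ the class $N$ is not both nef and big.
\end{proposition}
\begin{proof}
Suppose that it is. By \eqref{round}, vanishing and \eqref{rr},
\[
0\le h^0(3K+\Delta)=\chi(3K+\Delta)=\chi(2K+\Delta)+K.(2K+\Delta)=K.N .
\]
Thus $K.H\le0\le K.N$. So $K$ is orthogonal to a convex combination of $H$ and
$N$, and this combination has positive square. Also $K^2=K.N-K.H\ge0$. The
index theorem gives $K\sim0$, which is impossible on a ruled surface.
\end{proof}

\begin{theorem}\label{list}
The surface $Y$ is rational, and one of the following holds:
\begin{itemize}
\item[$i)$] $Y=\pp^2$, and $B$ has degree $8$ or $10$;
\item[$ii)$] $Y=\ff_2$, $C=C_0$ and $D\in|7C_0+14\Gamma|$;
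\item[$iii)$] $k=2n$ with $1\le n\le6$, and $Y$ has a ruling $|F|$ with $B.F=8$
and $N\sim(\frac n2-1)F$. Its singular fibres are $C_i+2E_i+C_{n+i}$,
$i=1,\dots,n$, where $E_i$ is a $(-1)$-curve.
\end{itemize}
In each case $N^2\ge0$ and $K.H\ge-6$.
\end{theorem}
\begin{proof}
Let $\bar Y$ be obtained by contracting the $C_i$ to nodes. The classes $K,H,N$
come from $\bar Y$, and we apply the cone theorem there. Suppose that $N.Z>0$
for each of the extremal curves $Z$. Then $N.Z\ge\frac12$, as $2N$ is integral.
The class $N+\frac18K=H+\frac98K$ is therefore non negative on every $Z$. It is
also non negative where $K\ge0$, so it is nef. But then
$N=\frac19H+\frac89(H+\frac98K)$ is nef and big, against Proposition \ref{key}.

Hence there is an extremal curve $Z$ with $K.Z<0$ and $N.Z\le0$. Its strict
transform $E$ on $Y$ satisfies $Z^2=E^2+\frac12\sum(E.C_i)^2$. If $Z^2<0$, then
$E$ is a $(-1)$-curve with $C.E\le1$. It would be removable, which is excluded.
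So the contraction of the ray maps $\bar Y$ to a point or to a curve.

\smallskip
\emph{Contraction to a point.} Here $\bar Y$ has Picard number one, $-K$ is nef
and big, and $H\sim-\lambda K$ with $0<\lambda\le1$. Vanishing gives $q(Y)=0$.
So $Y$ is rational, of Picard number $k+1$, and $K^2=9-k$. Equation \eqref{HN}
becomes
\[
\lambda(1-\lambda)(9-k)=2-\tfrac12k ,
\]
whence $k\le4$. The classes $K,C_1,\dots,C_k$ span a sublattice of finite index
in the unimodular lattice $\operatorname{Pic}Y$. So $2^k(9-k)$ is a square, and
$k\le1$.

Note that $D\sim-2(1+\lambda)K$. If $k=0$, then $Y=\pp^2$ and $\lambda=\frac13$
or $\frac23$, which is case $i)$. If $k=1$, then $Y=\ff_2$ and
$\lambda=\frac14$ or $\frac34$. As $B.\Gamma=5+4\lambda$, inequality
\eqref{eight} forces $\lambda=\frac34$, which is case $ii)$. In both cases
$N^2>0$ and $K.H=-\lambda(9-k)\ge-6$.

\smallskip
\emph{Contraction to a curve.} Here $\bar Y$ has Picard number two and its
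fibres are irreducible. We get a ruling of $Y$ whose general fibre $F$ has
$C.F=0$ and $B.F=2N.F+8\le8$. By \eqref{eight} we have $B.F=8$, so $N.F=0$ and
$H.F=2$. Since the Picard number of $\bar Y$ is two, $N\sim cF$ for some $c$.

A singular fibre on $Y$ has only one component $E$ outside $C$, and this must
be a $(-1)$-curve. From $K.F=-2$ and $C_i.F=0$ we see that the fibre is
$2E+\sum(E.C_i)C_i$. Then $E.F=0$ gives $\sum(E.C_i)^2=2$. So the singular
fibres have the stated form. If there are $n$ of them, then $k=2n$ and
$K^2=8\chi(\calO_Y)-2n$. Now \eqref{HN} gives $2c=n-2\chi(\calO_Y)$, and
therefore
\[
K.H=K.N-K^2=n-6\chi(\calO_Y).
\]
Comparing with \eqref{KH} we find
\[
7\chi(\calO_Y)=\chi(\calO_S)+n+\delta_1+\delta_2>0 .
\]
Thus $Y$ is rational, $n\le6$, $c=\frac n2-1$, $N^2=0$ and $K.H=n-6$.

It remains to exclude $n=0$. In that case $Y=\ff_e$, and a section $T$ with
$T^2=-e$ has $0\le H.T=N.T-K.T=1-e$. If $e=1$, then $T$ is removable. If $e=0$,
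then $|T|$ is a ruling with $B.T=6$, against \eqref{eight}.
\end{proof}

In particular $(a)$ implies $(b)$.

\section{Proof of Theorem \ref{main}: part II}

\begin{proposition}\label{plane}
The surface $S$ is birational to a Du Val double plane.
\end{proposition}
\begin{proof}
The essential singularities of $B$ on $Y$ are $4$-tuple points and
$[3,3]$-points, and these are allowed in every type $\mathcal D_n$. So in each
case of Theorem \ref{list} we only have to follow the singularities created in
passing from $Y$ to $X$.

\smallskip
\emph{Case $i)$.} If $B$ has degree 10, we have type $\mathcal D_0$. If it has
degree 8, it is smooth, since the lines through a singular point would violate
\eqref{eight}. This is type $\mathcal D$.

\smallskip
\emph{Case $ii)$.} If $B$ has no essential singularity, we have type
$\mathcal B$. Otherwise let $p\in Y\setminus C_0$ be an essential singular
point. It is a $4$-tuple point, of weight $m=2$, or the first point of a
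$[3,3]$-point $(p,p')$, of weight $m=1$. Blow up $p$. Let $E$ be the
exceptional curve and $\Theta$ the strict transform of the fibre through $p$,
so that $B.\Theta=8-2m$. Contracting $\Theta$ and then $C_0$ leads to $\pp^2$,
and by Lemma \ref{rrpoint} it creates a $[7-2m,7-2m]$-point. The curve $E$
becomes a line through this point, with total transform $E+2\Theta+C_0$. Hence
the plane branch curve has degree
\[
B.(E+2\Theta+C_0)=2m+2(8-2m)-2=14-2m .
\]
For $m=2$ this is type $\mathcal D_0$. For $m=1$ the curve $E$ belongs to the
branch curve, which has multiplicity 4 at $p'\in E$. This is type
$\mathcal D_1$, with $L_1$ the image of $E$ and $\gamma=p'$.

\smallskip
\emph{Case $iii)$.} The ruling has a section $T$ with $T^2<0$. Indeed, contract
$Y$ fibrewise to some $\ff_e$ and take the strict transform of a minimal
section, chosen through one of the centres if $e=0$. Write $T^2=-1-j$, so that
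$K.T=j-1$. In each singular fibre $T$ meets exactly one of the two
$(-2)$-curves. So $C.T=n>0$, and consequently $T\not\subset B$. Therefore
\[
0\le D.T=(2N-4K).T=n+2-4j ,
\]
and in particular $j\le n$.

In each singular fibre contract $E_i$ and then one of the two other components.
In $j$ of the fibres choose the component which meets $T$, and in the remaining
ones choose the component which does not. The image $T'$ of $T$ has square
$-1$, so we arrive at $\ff_1$. From $B.F=8$ we get $B.E_i=6$. By Lemma
\ref{rrpoint}, each singular fibre has become a fibre contained in the branch
curve and carrying a $[5,5]$-point $(p_i,p_i')$. The section $T'$ passes
through $j$ of the points $p_i$, which have weight 2, and through no $p_i'$.
Hence
\[
B.T'=(C+D).T+4j=2n+2 .
\]
Finally contract $T'$ to a point $\gamma\in\pp^2$. The branch curve acquires
multiplicity $2n+2$ at $\gamma$, its degree is $B.(T'+F)=10+2n$, and the $n$
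fibres become lines through $\gamma$. This is type $\mathcal D_n$.
\end{proof}

\section{Du Val double planes}

We first prove $(c)\Rightarrow(b)$. Since bicanonical forms are birational
invariants, there is no need to find the minimal model.

\begin{proposition}\label{converse}
If $S$ is birational to a Du Val double plane, then $\varphi_{2K}$ is composed
with the induced map $S\dashrightarrow X$.
\end{proposition}
\begin{proof}
By \eqref{split} it suffices to show that $|2K+\Delta|$ is empty on the
canonical resolution. Direct images of effective divisors are effective, so we
may check this at any stage of the resolution. Let $\ell$ be the class of a
line. In types $\mathcal B$, $\mathcal D$ and $\mathcal D_0$ the class
$2K+\Delta$ on $X$ is $-\Gamma$, $-2\ell$ and $-\ell$ respectively.

In type $\mathcal D_n$ with $n\ge1$, blow up $\gamma$, the $p_i$ and the
$p_i'$. Their weights are $n+1$, 2 and 3. Let $\calE$ and $\calE_i'$ be the
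total exceptional divisors over $\gamma$ and $p_i'$. By \eqref{blow},
\[
2K+\Delta\equiv(n-1)(\ell-\calE)-\calE_1'-\dots-\calE_n' .
\]
For $n=1$ this is clearly not effective. For $n\ge2$, a member of
$|(n-1)(\ell-\calE)|$ is a sum of $n-1$ fibres of the ruling $|\ell-\calE|$. It
cannot contain all the $\calE_i'$, which lie in $n$ different fibres.
\end{proof}

Conditions $(a),(b),(c)$ are now known to be equivalent. We assume that they
hold and return to the notation of \S2.

\begin{proposition}\label{irr}
If $q(S)>0$, then $p_g(S)=q(S)=1$.
\end{proposition}
\begin{proof}
As $\hat W$ is rational, $S$ has no non zero invariant holomorphic 1-forms or
2-forms. So $\sigma$ acts as $-1$ on 1-forms, and the product of any two
1-forms is zero. Hence the Albanese map is a fibration over a curve of genus
$q(S)$. It contracts the fixed curves of $\sigma$, on which all 1-forms
restrict to zero. It also contracts the curves orthogonal to $K_S$, which are
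rational.

The curves contracted by $\hat W\to W_1$ are orthogonal to $H$. So the image in
$\hat W$ of a general Albanese fibre meets neither these curves nor $B$. Its
image in $W_1$ is therefore a moving curve disjoint from $D$. By the index
theorem, $D^2\le0$ on $W_1$.

By \eqref{KH} and Theorem \ref{list} we have $\delta_1\le6$, and $N^2\ge0$ on
$Y$. By the table of \S2, a step of type II preserves $N^2$ and a step of type
III raises it by $\frac12$. So on $W_1$ we have $N^2\ge-3$, and also
$K.H=1-\chi(\calO_S)$. It follows that on $W_1$
\[
0\ge\tfrac14D^2=(H-K)^2=N^2-4K.H\ge-3+4\bigl(\chi(\calO_S)-1\bigr).
\]
Hence $\chi(\calO_S)=1$, that is $p_g(S)=q(S)$. The Albanese fibres have genus
at least 3, because $S$ does not present the standard case. Beauville's
inequality gives $1\ge2(q(S)-1)$, so $q(S)=1$.
\end{proof}

\begin{proposition}\label{pencil}
Statement $(e)$ of Theorem \ref{main} holds.
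\end{proposition}
\begin{proof}
If $\hat W=\pp^2$, then $S$ is a double plane with smooth branch curve of
degree 8 or 10. Then $K_S$ is the pull back of $\ell$ or $2\ell$ by a finite
map. So it is ample, and $(p_g(S),K_S^2)$ is $(3,2)$ or $(6,8)$.

Otherwise we claim that $\hat W$ has a ruling $|F|$ with $B.F=8$ and $C.F\le1$.
In cases $ii)$ and $iii)$ of Theorem \ref{list}, pull back the ruling of $Y$.
In case $i)$ take the lines through a singular point $p$ of the branch curve.
Then $B.F\le10-2$, with equality by \eqref{eight}. All of $C$ is contracted by
$\hat W\to\pp^2$, and the only contracted curve which meets $F$ is the section
given by the blow up of $p$. So $C.F\le1$, and the claim is proved.

For general $F$ the curve $\rho^*F$ is smooth of genus 3, and $\sigma$ induces
its hyperelliptic involution. Its intersection number with the exceptional
divisor $\frac12\rho^*C$ of $\varepsilon$ is $C.F\le1$. Therefore it maps
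isomorphically onto its image in $S$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Concluding remarks}

We show that $5$-tuple points are needed in only one situation, and that they
cannot be dispensed with altogether.

\begin{remark}
The model in Proposition \ref{plane} can be chosen so that all its $4$-tuple
points have multiplicity exactly 4, unless $G$ contains a line through $\gamma$
other than $L_1,\dots,L_n$.

Indeed, all the centres over a point of multiplicity at most 4 have
multiplicity at most 4. So we need only consider $5$-tuple points $p$ of $Y$
itself. In case $i)$, and more generally in type $\mathcal D_0$, there is none
by \eqref{eight}. In case $ii)$ we use $p$ in the construction and obtain type
$\mathcal D_0$. In case $iii)$ the fibre through $p$ is smooth, because
$E_i\not\subset B$ and $D.E_i=4$. If this fibre is not in $B$, blow up $p$ and
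contract the strict transform of the fibre, which is of type II. The
description in $iii)$ is preserved, $p$ is replaced by a point of multiplicity
4, and the new fibre lies in $B$. After at most one such operation for each
fibre, every $5$-tuple point lies on a smooth fibre contained in $B$.
\end{remark}

\begin{remark}\label{example}
If multiplicity exactly 4 is required, the implication $(a)\Rightarrow(c)$
fails.

Blow up four general points $\gamma,p_1,p_2,p_3$ of $\pp^2$, and then the
directions $p_i'$ of the lines $\gamma p_i$. We get a weak del Pezzo surface of
degree 2, with a ruling $|F|$ having three singular fibres
$C_i+2E_i+C_{3+i}$. Blow up one more general point, so that another fibre
splits as $E+E'$. The result $W$ is a weak del Pezzo surface of degree 1, so
$|-2K|$ has no base points. For general $Z\in|-4K|$ put
\[
B=C+E+E'+Z .
\]
This curve has only nodes, and it is divisible by 2 because
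$C\equiv3F-2\sum E_i$. The class $H=-K+\frac12F$ is nef, and the minimal model
$S$ of the double cover has $K_S^2=6$ and $\chi(\calO_S)=3$. The plane model is
of type $\mathcal D_3$ with one $5$-tuple point, so $(a)$ holds by Proposition
\ref{converse}. As $h^0(2K_S)=9>2$, the bicanonical image is a surface
\cite{X1}. It spans $\pp^8$, so $\deg\varphi_{2K}\le24/7<4$. Hence the covering
involution is the only one with which $\varphi_{2K}$ is composed. Any pencil of
genus 2 and any Du Val model of $S$ must induce this involution.

The class $4K+B-F\equiv C$ is effective. By \eqref{blow} it stays effective on
every blow up of $W$, since $B$ keeps normal crossings. So the fibre $\Theta$
of a ruling on such a blow up satisfies $F.\Theta\le B.\Theta-8$. Thus $|F|$ is
the only ruling with $B.\Theta\le8$, and $S$ does not present the standard
case. Moreover $4K_X+G$ is effective and non zero on any Du Val model. Such a
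model is therefore of type $\mathcal D_n$ with $n\ge2$, and the lines through
its point $\gamma$ give $|F|$.

Blowing up that point we get a $\pp^1$-bundle which is fibrewise birational to
$W$. Consider it near the fibre corresponding to $E+E'$, and recall that $Z$
meets each of $E,E'$ in four distinct points. If the bundle is obtained there
by contracting $E$ or $E'$, the branch curve has an ordinary $5$-tuple point.
Any other bundle is reached from one of these two by a shortest chain of
elementary transformations. After each of them, at least seven of the eight
branches of $Z$ pass through one point. In either case the branch curve has a
singularity which the stricter definition does not allow.
\end{remark}

\end{document}
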